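# A Keller–Osserman criterion for isotropic homogeneous operators with general gradient terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient integral condition for $F(Du,D^2u)\ge H(u,|Du|)$ to have a nonconstant positive entire solution. Here $F$ is any rotation-invariant degenerate elliptic operator that is homogeneous in the Hessian. The function $H$ is nondecreasing in $u$ and nondegenerate at zero gradient, with no other sign, growth or structure condition. The criterion extends the entire-subsolution theorems of Ji, Jiang and Li to all gradient exponents, and it answers two questions of Felmer, Quaas and Sirakov. We also show that the Ji–Jiang–Li condition for nonnegative coefficients remains necessary and sufficient without any monotonicity.

## 1. Previous results and what is new

Throughout, $n\ge2$. For positive nondecreasing $f$, Keller [K] and Osserman [O] proved that $\Delta u\ge f(u)$ has an entire solution if and only if $\int^\infty(\int_0^tf)^{-1/2}dt=\infty$. Ji and Bao [JB] found the analogue for $k$-Hessians. The study of general gradient terms goes back to Redheffer [R]. The strongest results I know in this direction are the following.

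* Capuzzo Dolcetta, Leoni and Vitolo [CLV] obtained sharp conditions for the right side $f(u)+g(u)|Du|^q$, with $f,g$ nondecreasing and $0<q\le2$, for degenerate Pucci and partial trace operators.

* Ji, Jiang and Li obtained sharp conditions for
$$S_k^{1/k}[\Delta u\,I-D^2u]\ge f(u)+g(u)|Du|^q \tag{1}$$
with $f,g$ nondecreasing. They treat $k=n$, $q\le2-\frac1n$ in [JJL1], and $k<n$, $q\le2$ in [JJL2, Theorems 2.1 and 2.2, Corollary 2.1].

* Felmer, Quaas and Sirakov [FQS] gave separate necessary and sufficient conditions for $\Delta u=f(u)\pm\gamma(|Du|)$. They left an explicit question open for each sign.

* The recent preprint [HQ] gives a Keller–Osserman condition for Hessian quotients. I have not had access to its full text, and I claim no novelty where the case $\vartheta=0$ below overlaps with it.

The new results are as follows.

1. Theorems 1 and 2 give one sharp criterion for all these operators and a general right side $H(u,|Du|)$.
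2. Corollary 3 removes the upper bounds on $q$ in [CLV, JJL1, JJL2].
3. Corollary 4 characterizes solvability of the equations in [FQS] and answers both questions.
4. Theorem 5 removes the monotonicity of $f$ and $g$ from [JJL2, Theorem 2.1] and [JJL1, Theorem 1.1(i),(ii)].

Non-monotone $f$ was studied for boundary blow-up solutions of $\Delta u=f(u)$ in [DDGR], and I claim no novelty for Theorem 5 in the gradient-free Laplace case. Comparison with exploding radial barriers is the idea of [K, O]. The use of spherical maxima in Section 6 is also classical; see, for example, [Ko].

## 2. Statements

### Setting

Let $\mathcal S^n$ denote the symmetric matrices. We assume that $F:(\mathbb R^n\setminus\{0\})\times\mathcal S^n\to[-\infty,\infty)$ satisfies:

* **(F1)** $F(Q\xi,QXQ^T)=F(\xi,X)$ for all orthogonal $Q$.
* **(F2)** $F(\xi,X)\le F(\xi,Y)$ if $X\le Y$.
* **(F3)** On $\{X\ge0\}$, $F$ is finite and jointly continuous, $F(\xi,\lambda X)=\lambda F(\xi,X)$ for $\lambda\ge0$, and $F(\xi,I)=1$.

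For Hessian-type operators we set $F=-\infty$ on non-admissible matrices. We assume that $H:(0,\infty)^2\to\mathbb R$ satisfies:

* **(H)** $H(t,p)$ is continuous and nondecreasing in $t$, and $H(t,p)/p\to+\infty$ as $p\to0^+$ for each $t>0$.

We study
$$F(Du,D^2u)\ge H(u,|Du|). \tag{2}$$
A *subsolution* is a positive upper semicontinuous function $u$ such that $F(D\psi(x),D^2\psi(x))\ge H(u(x),|D\psi(x)|)$ whenever $\psi\in C^2$ touches $u$ from above at $x$ and $D\psi(x)\ne0$. By (F2), this includes admissible classical subsolutions. Constants are trivially subsolutions.

Put
$$\omega_p(a,b)=F\big(pe_1,\operatorname{diag}(a,b,\dots,b)\big).$$
For $u=\varphi(|x|)$ with $\varphi'>0$, the left side of (2) is $\omega_{\varphi'}(\varphi'',\varphi'/r)$. For $R>0$ define
$$h_R(t,p)=\inf\{a\ge0:\ \omega_p(a,p/R)\ge H(t,p)\},\qquad \kappa_R(t,p)=\frac{p}{h_R(t,p)}.$$
We use the conventions $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$. For $\kappa:(0,\infty)^2\to[0,\infty]$ let
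$$\mathcal P[\kappa](t)=\sup\Big\{P>0:\ \kappa(t,\cdot)<\infty\text{ on }(0,P],\quad\int_0^P\kappa(t,s)\,ds\le t\Big\},$$
and put $P_R=\mathcal P[\kappa_R]$. The variable $t$ is frozen in this integral, so computing $P_R$ does not require solving a differential equation.

### The general criterion

**Theorem 1.** *Assume (F1)–(F3) and (H). Then (2) has a nonconstant subsolution in $\mathbb R^n$ if and only if*
$$\int^\infty\frac{dt}{P_R(t)}=\infty\qquad\text{for every }R>0. \tag{KO}$$
*In that case there is a convex radial one, and it can be chosen with the following regularity.*

**(Reg)** *If $\omega_p(a,1)\to\infty$ as $a\to\infty$ for every $p$, then $u\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$. Suppose also that $H(t,p)\le Cp^\mu$ on $[1,2]\times(0,1]$. If $\mu=0$, then $u\in C^2(\mathbb R^n)$. If $\mu<0$, then $u\in W^{2,\delta}_{\rm loc}(\mathbb R^n)$ for $1\le\delta<n(1-1/\mu)$.*

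The quantifier on $R$ is needed. If $F$ is the smallest eigenvalue and $H=1+p$, then $P_R(t)=O(t)$ for $R<1$, while $P_R=\infty$ for $R\ge1$.

We say that $F$ has **order** $\vartheta\in[0,1]$ if, for some $C_0\ge1$,
$$C_0^{-1}a^\vartheta\le\omega_p(a,1)\le C_0a^\vartheta\qquad(a\ge1,\ p>0).$$
After division by a constant, the following operators satisfy (F1)–(F3). Their orders are found by evaluating them at $\operatorname{diag}(a,1,\dots,1)$.

| Operator | $\vartheta$ |
|---|---|
| $S_k^{1/k}[\Delta u\,I-D^2u]$, $k<n$ | $1$ |
| Laplace, Pucci, normalized $\infty$-Laplace, the model operators of [CLV] | $1$ |
| $\det^{1/n}(\Delta u\,I-D^2u)$ | $(n-1)/n$ |
| $S_k^{1/k}[D^2u]$ | $1/k$ |
| $(S_k/S_l)^{1/(k-l)}[D^2u]$, $1\le l<k\le n$ | $0$ |

**Theorem 2.** *In Theorem 1, suppose that $F$ has order $\vartheta$ and that each function $H(t,\cdot)$ is monotone, in either direction.*

*(a) If $\vartheta>0$, let $\iota(t,s)=(s/H_+(t,s))^{1/\vartheta}$ and $\Pi=\mathcal P[\iota]$. Then (KO) is equivalent to*
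$$\int^\infty\frac{dt}{\Pi(t)}=\infty. \tag{3}$$
*If $H_+(t,s)/s$ is nonincreasing in $s$ for all large $t$, one may replace $\Pi(t)$ by the positive root $\Lambda(t)$ of $\Lambda^{1+\vartheta}=t^\vartheta H(t,\Lambda)$.*

*(b) If $\vartheta=0$, let $Z_\delta(t)=\inf\{s>0:H(t,s)\le\delta s\}$. Then (KO) holds if and only if $\int^\infty dt/Z_\delta(t)=\infty$ for all $\delta>0$.*

These conditions do not change when $H$ is multiplied by a positive constant. For (3), this follows from $\Pi_H(t)\le\Pi_{\lambda H}(t)\le\Pi_H(\lambda^{1/\vartheta}t)$ for $\lambda\ge1$. The normalization of $F$ can therefore be ignored from now on.

### Consequences

**Corollary 3.** *Let $F$ have order $\vartheta$ and let $H=f(t)+g(t)p^q$, where $f\ge0$ and $g$ are continuous and nondecreasing on $(0,\infty)$. Assume either that $f>0$ and $q>0$, or that $g\ge0$, $f+g>0$ and $q<1$.*

*(i) If $g$ is positive somewhere, a nonconstant entire subsolution exists if and only if $q\le1$, $q<1+\vartheta$, and*
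$$\int^\infty\frac{dt}{(t^\vartheta f(t))^{\frac1{1+\vartheta}}+(t^\vartheta g(t))^{\frac1{1+\vartheta-q}}}=\infty .$$

*(ii) If $g\le0$ and $q>0$ is arbitrary, one exists if and only if*
$$\int^\infty\Big[(t^\vartheta f(t))^{-\frac1{1+\vartheta}}+\Big(\frac{|g(t)|}{f(t)}\Big)^{1/q}\Big]dt=\infty .$$

For $\vartheta=1$ and $q\le2$, these are the conditions of [JJL2], in the form given in its Remark 8.1.

**Corollary 4.** *Let $f,\gamma$ be continuous and strictly increasing on $[0,\infty)$, with $f(0)=\gamma(0)=0$. The equation*
$$\Delta u=f(u)\pm\gamma(|Du|) \tag{4}$$
*has a positive entire solution if and only if (3) holds with $\vartheta=1$ and $H=f(t)\pm\gamma(p)$. In particular:*

*(a) With the plus sign, there are $f,\gamma$ such that*
$$\int^\infty\Big(\int_0^tf\Big)^{-1/2}dt=\int^\infty\frac{ds}{\gamma(s)}=\infty,$$
*but (4) has no positive entire solution.*

*(b) With the minus sign, suppose $f(s)=s(\log s)^\alpha$ and $\gamma(s)=s(\log s)^\beta$ for large $s$. Then a positive entire solution exists if and only if $\alpha\le\max\{2,\beta+1\}$.*

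In [FQS, §1] it is asked whether the two divergence conditions in (a) suffice for existence. The range $\beta>1$, $\beta+1<\alpha<\beta+2$ in (b) is also left open there.

### Coefficients without monotonicity

Here we need one more assumption.

* **(F4)** For some $m\ge2$, $\omega_p(a,b)<0$ whenever $b>0$ and $a<-(m-1)b$.

This holds with $m=n$ whenever $F(\xi,X)\ge0$ forces $\operatorname{tr}X\ge0$. In particular it holds for (1) with $1\le k\le n$, and for the $k$-Hessians.

**Theorem 5.** *Let $F$ satisfy (F1)–(F4) and have order $\vartheta>0$. Let $H=f(t)+g(t)p^q$, where $q<1+\vartheta$ and $f,g:[0,\infty)\to[0,\infty)$ are merely continuous. Then (2) has an unbounded entire subsolution if and only if*
$$\int^\infty\frac{dt}{\Phi(t)}=\infty,\qquad \Phi(t)=\Big(\int_0^tf^{1/\vartheta}\Big)^{\frac\vartheta{1+\vartheta}}+\Big(\int_0^tg^{1/\vartheta}\Big)^{\frac\vartheta{1+\vartheta-q}}. \tag{5}$$
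*It can be chosen convex and radial, with the regularity (Reg). If $f>0$ on $(0,\infty)$, or if $q\le1$ and $f+g>0$ on $(0,\infty)$, then every nonconstant entire subsolution is unbounded.*

For example, take $g=0$ and $f(t)=e^{-t}+t^\alpha\sin^2t$ with $\alpha\ge0$. This $f$ has no positive nondecreasing minorant. Theorem 5 shows that (1) has a nonconstant positive entire subsolution exactly when $\alpha\le1$.

*Solution classes.* For (1) with $q\ge0$, the subsolutions we construct are $C^2$ and convex, hence admissible. They satisfy (1) at the origin by continuity. For $q<0$ they are strong subsolutions in the sense of [JJL1, JJL2]. Our nonexistence proofs cover that class too. They use the inequality only on $\mathbb R^n\setminus\{0\}$, together with $u(0)<\sup u$, and the latter holds for every nonconstant subharmonic function.

## 3. Proof of Theorem 1: nonexistence

For $a,b\ge0$, (F2) and (F3) give $\min(a,b)\le\omega_p(a,b)\le\max(a,b)$. Also, for $a\ge0$,
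$$h_R(t,p)\le a\iff\omega_p(a,p/R)\ge H(t,p). \tag{6}$$
Hence $h_R(t,p)$ is lower semicontinuous in $(R,t,p)$ and nondecreasing in $R$ and $t$. Moreover,
$$H\le0\Rightarrow h_R=0,\qquad H\le \frac pR\Rightarrow h_R\le \frac pR,\qquad H>\frac pR\Rightarrow h_R\ge H. \tag{7}$$
By (H) and (7), $P_R(t)\in(0,\infty]$. It is nondecreasing in $t$ and $R$.

Suppose that $\int^\infty dt/P_R<\infty$ for some $R$, and that $u$ is a nonconstant entire subsolution. Choose the origin so that $u(0)<\sup u$. By upper semicontinuity there is $\rho>0$ with
$$M:=\max_{|x|\le\rho}u<\sup u .$$
For $j\ge1$ put
$$t_j=2^jM,\qquad p_j=\frac j{j+1}\min\{P_R(t_j),4^j\}.$$
The sequence $p_j$ is strictly increasing, and $p_j<P_R(t_j)$. Since $t_j/P_R(t_j)\le2\int_{t_j/2}^{t_j}dt/P_R$, we have $\sum t_j/p_j<\infty$.

**The barrier.** Take $p_0\in(0,p_1)$ so small that
$$H(M,p_0)>p_0/\rho\quad\text{and}\quad r_0:=\rho+3M/p_0\ge R .$$
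On $[\rho,r_0]$ set $\varphi(r)=M+p_0(r-\rho)$. Then $\varphi(r_0)=2t_1$. By (7), on this interval,
$$0\le\varphi''(r)<h_r(\varphi(r),\varphi'(r)). \tag{8}$$

For $j\ge1$, the function $\kappa_R(t_j,\cdot)$ is finite and upper semicontinuous on $[p_{j-1},p_j]$, and its integral there is at most $t_j$. It is a decreasing limit of continuous functions. So there is a continuous function $K_j>\kappa_R(t_j,\cdot)$ on $[p_{j-1},p_j]$ whose integral is exactly $2t_j$.

Extend $\varphi$ successively by the arcs
$$r=r_{j-1}+\int_{p_{j-1}}^s\frac{K_j(\sigma)}\sigma\,d\sigma,\qquad \varphi=2t_j+\int_{p_{j-1}}^sK_j(\sigma)\,d\sigma,\qquad p_{j-1}\le s\le p_j,$$
where $r_j$ is the radius at which the $j$th arc ends. On that arc, $\varphi$ rises from $2t_j$ to $2t_{j+1}$, and
$$\varphi'=s,\qquad\varphi''=\frac s{K_j(s)}<h_R(t_j,s)\le h_r(\varphi,\varphi').$$
Thus $\varphi$ is $C^1$ and piecewise $C^2$, and (8) holds for both one-sided second derivatives. Since $r_j-r_{j-1}\le2t_j/p_{j-1}$, the limit $r_\infty=\lim r_j$ is finite, and $\varphi\to\infty$ as $r\to r_\infty$.

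**Comparison.** Suppose $u-\varphi(|\cdot|)$ is positive somewhere in $\{\rho\le|x|<r_\infty\}$. It then attains a positive maximum at a point $x$ with $r=|x|\in(\rho,r_\infty)$. Put $p=\varphi'(r)$ and choose $a$ with
$$\max\{\varphi''(r^-),\varphi''(r^+)\}<a<h_r(\varphi(r),p).$$
The function $y\mapsto u(x)+p(|y|-r)+\frac a2(|y|-r)^2$ touches $u$ from above at $x$. Therefore
$$\omega_p(a,p/r)\ge H(u(x),p)\ge H(\varphi(r),p),$$
which contradicts (6).

Hence $u(x)\le M+p_0(|x|-\rho)$ for $\rho\le|x|\le\rho+3M/p_0$. Letting $p_0\to0$ gives $u\le M$ on $\mathbb R^n$, a contradiction. ∎

## 4. Proof of Theorem 1: existence

The first step needs only the continuity of $H$.

**Lemma 6.** *For each $p_0\in(0,1]$ there are $r_0>0$ and $\varphi\in C^1[0,r_0]\cap C^2(0,r_0]$ such that $\varphi(0)=1$, $\varphi'(0)=0$, $\varphi'(r_0)=p_0$, and*
$$\varphi''>0,\qquad\omega_{\varphi'}(\varphi'',\varphi'/r)>H(\varphi,\varphi')\qquad\text{on }(0,r_0].$$
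*Near the origin, $\varphi(|x|)$ can be taken to have the regularity stated in (Reg).*

*Proof.* Choose a continuous nonincreasing $B:(0,1]\to[1,\infty)$ with $B(s)>\max_{1\le t\le2}H(t,s)$. Define $\varphi$ by $\varphi(0)=1$ and
$$r=\int_0^{\varphi'(r)}\frac{ds}{B(s)},$$
up to the radius $r_0\le1$ at which $\varphi'=p_0$. Then $1\le\varphi\le2$ and $\varphi''=B(\varphi')\le\varphi'/r$. Hence
$$\omega_{\varphi'}(\varphi'',\varphi'/r)\ge B(\varphi')>H(\varphi,\varphi').$$
If $H\le Cp^\mu$ with $\mu\le0$, take $B(s)=(C+1)s^\mu$. This gives $\varphi=1+cr^{(2-\mu)/(1-\mu)}$, which has the stated regularity. ∎

Assume (KO). By monotonicity, every $P_R(t)$ is then finite. Fix $p_*\in(0,1]$ with $H(1,s)>s$ on $(0,p_*]$. Apply Lemma 6 with $p_0=p_*/2$, and put
$$z_0=(r_0,\varphi(r_0),p_0),\qquad a_0=\varphi''(r_0).$$

**Step 1: a continuous substitute for $h$.** We claim that there is a continuous $A:(0,\infty)^3\to[0,\infty]$ with
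$$A(r,t,p)\ge h_r(t,p),\qquad A(z_0)=a_0,\qquad A(r,t,p)\le2h_{2r}(t,p)\ \text{ if }p\ge p_*, \tag{9}$$
and that $A$ is everywhere finite if $h$ is.

Let $L$ be the upper semicontinuous envelope of $(r,t,p)\mapsto h_r(t,p)$. If $a>h_{2r}(t,p)$, then
$$\omega_p(2a,p/r)=2\,\omega_p\big(a,\tfrac p{2r}\big)>\omega_p\big(a,\tfrac p{2r}\big)\ge H(t,p).$$
This strict inequality persists near $(r,t,p)$, so $L(r,t,p)\le2a$. Thus $L\le2h_{2r}$. In the same way, Lemma 6 gives $L(z_0)\le a_0$.

The function $U=2h_{2r}(t,p)+a_0\mathbf 1_{\{p<p_*\}}$ is lower semicontinuous. It satisfies $L\le U$ and $U(z_0)\ge a_0$. Redefine both $L$ and $U$ to equal $a_0$ at $z_0$; this preserves their semicontinuity.

We now use the Hahn–Katětov–Tong insertion theorem [T]: on a metric space, if an upper semicontinuous function lies below a lower semicontinuous one, then some continuous function lies between them. Applying it with $[0,\infty]$ identified with $[0,1]$ proves the claim.

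**Step 2: a slope bound.** Let $V=A/(1+A)\in[0,1]$, and let $V_\varepsilon=(V-\varepsilon)_+$ for $\varepsilon>0$. Consider the system in a parameter $\sigma\ge0$,
$$\dot r=1-V_\varepsilon(r,t,p),\qquad\dot t=p\,\dot r,\qquad\dot p=V_\varepsilon(r,t,p),\qquad(r,t,p)(0)=z_0. \tag{10}$$
All components are nondecreasing, and $r+p=r_0+p_0+\sigma$. So Peano's theorem gives a solution for all $\sigma\ge0$, with locally uniform $C^1$ bounds independent of $\varepsilon$. We claim that, for $R\ge1$,
$$r(\sigma)\le R/2\quad\Longrightarrow\quad p(\sigma)\le P_R(2t(\sigma)). \tag{11}$$

Write $T=t(\sigma)\ge1$ and $P=p(\sigma)$. By (7), $\kappa_R(T,s)\le1$ for $s\le p_*$. This proves (11) if $P\le p_*$, so assume $P>p_*$.

Suppose $h_R(T,s)=0$ for some $s\in[p_*,P]$. At each time in $[0,\sigma]$ at which $p=s$, (9) gives $A=0$. Hence $V_\varepsilon=0$ at all nearby times. The nonempty closed set $\{p=s\}$ is therefore also open in $[0,\sigma]$. This forces $s=p_0$, which is false. So $\kappa_R(T,\cdot)$ is finite on $(0,P]$.

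At times in $[0,\sigma]$ at which $p\ge p_*$, we have $\dot p/\dot r\le A\le2h_R(T,p)$. Thus $\kappa_R(T,p)\,\dot p\le2\dot t$. Integration gives
$$\int_0^P\kappa_R(T,s)\,ds\le1+2(T-1)\le2T.$$
Since $\kappa_R(2T,\cdot)\le\kappa_R(T,\cdot)$, this proves (11).

**Step 3: passage to the limit.** By the Arzelà–Ascoli theorem, a subsequence converges as $\varepsilon\to0$ to a solution of (10) with $V$ in place of $V_\varepsilon$. By (11) and the monotonicity of $P_R$, the limit satisfies $p\le P_R(3t)$ whenever $R\ge1$ and $r<R/2$.

Suppose that $r<R/2$ for all $\sigma$, for some $R\ge1$. Then $\dot t/P_R(3t)\le\dot r$, so (KO) shows that $t$ is bounded. Then $p$ is bounded too, contradicting $r+p\to\infty$. Hence $r(\sigma)\to\infty$.

**Step 4: the subsolution.** Extend $\varphi$ to $[0,\infty)$ by $\varphi(r(\sigma))=t(\sigma)$. Since $\dot t=p\dot r$ and $p$ is nondecreasing, $\varphi$ is well defined and convex, and $p(\sigma)$ is a subgradient at $r(\sigma)$. We check that $u=\varphi(|x|)$ is a subsolution on each sphere $|x|=r(\sigma)$.

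* If $A<\infty$ at time $\sigma$, then $\dot r>0$. So $\varphi$ is $C^2$ near $r(\sigma)$, with $\varphi''=A\ge h_r(\varphi,\varphi')$, and (6) gives (2). This includes $\sigma=0$, because $A(z_0)=a_0$.

* If $r$ is constant on a nontrivial interval containing $\sigma$, then $p$ strictly increases there. So $\varphi$ has a convex corner, and no test function touches $u$ from above.

* Otherwise $A=\infty$, so $\dot r(\sigma)=0$ and $\dot p(\sigma)=1$, while $r(\sigma')>r(\sigma)$ for $\sigma'>\sigma$. For every $N$ we have $p(\sigma')-p(\sigma)\ge N(r(\sigma')-r(\sigma))$ when $\sigma'>\sigma$ is close to $\sigma$. Integrating against $\dot r$ gives
$$\varphi(r(\sigma)+d)\ge\varphi(r(\sigma))+p(\sigma)d+\tfrac N2d^2\qquad\text{for small }d>0.$$
A $C^2$ function touching from above would have radial slope $p(\sigma)$ and radial second derivative at least $N$ for every $N$. So there is none.

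Lemma 6 covers $0<|x|<r_0$, and $Du(0)=0$. Thus $u$ is an entire subsolution. If $\omega_p(a,1)\to\infty$ for every $p$, then $h$ and $A$ are finite. Only the first case then occurs, and (Reg) follows. ∎

## 5. Explicit criteria

We shall use the following fact, which comes from integrating over $[t/2,t]$:
$$\Psi\text{ nondecreasing and }\int^\infty\frac{dt}{\Psi}<\infty\quad\Longrightarrow\quad\frac{\Psi(t)}t\to\infty. \tag{12}$$

**Lemma 7.** *Under the hypotheses of Theorem 2, let $\kappa$ be $\kappa_R$ or, if $\vartheta>0$, $\iota$. Put $P=\mathcal P[\kappa]$. If $\int^\infty dt/P<\infty$, there is $\delta>0$ such that $H(t,s)>\delta s$ for all large $t$ and all $0<s<P(t)/2$.*

*Proof.* By (7), or by the definition of $\iota$, there is $c>0$ such that $H(t,s)\le2cs$ implies $\kappa(t,s)\ge c$.

Suppose $H(t,s)\le cs$ and $2s<P(t)$. By monotonicity in the second variable, $H(t,\sigma)\le2c\sigma$ for all $\sigma$ in one of the intervals $[s/2,s]$ and $[s,2s]$. Hence $cs/2\le\int_0^{2s}\kappa(t,\sigma)\,d\sigma\le t$. We have shown that
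$$H(t,s)>cs\qquad\text{whenever }\ 2t/c<s<P(t)/2. \tag{13}$$

By (12), there is $s_1$ such that $P(cs/4)>2s$ for $s\ge s_1$. If $s_1\le s<P(t)/2$, apply (13) at the level $t'=\min\{t,cs/4\}$. This gives $H(t,s)\ge H(t',s)>cs$.

Finally, fix $t_1$ with $P(t_1)>s_1$. Then $\kappa(t_1,\cdot)$ is finite on $(0,s_1]$, so $H(t_1,\cdot)>0$ there. By (H), the ratio $H(t_1,s)/s$ has a positive lower bound on $(0,s_1]$. The same bound holds for all $t\ge t_1$. ∎

**Proof of Theorem 2.** (a) At points where $H(t,s)>s/R$, we have $s/R<h_R<\infty$ and $\omega_s(h_R,s/R)=H$. The order condition then gives
$$C_R^{-1}\iota\le\kappa_R\le C_R\,\iota\qquad\text{on }\{H>s/R\}, \tag{14}$$
for a constant $C_R\ge1$.

Suppose $\int^\infty dt/\Pi<\infty$. Take $\delta$ from Lemma 7 and put $R=1/\delta$. By (14), $P_R(C_Rt)\ge\Pi(t)/2$ for large $t$. So (KO) fails.

Conversely, suppose $\int^\infty dt/P_R<\infty$. Take $\delta$ from Lemma 7 and put $R'=\max\{R,1/\delta\}$. For large $t$ we have $\iota\le C_{R'}\kappa_{R'}\le C_{R'}\kappa_R$ on $(0,P_R(t)/2)$. Hence $\Pi(C_{R'}t)\ge P_R(t)/2$, and (3) fails.

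If $H_+(t,s)/s$ is nonincreasing in $s$, then by (H) the root $\Lambda$ exists and is unique. The function $\iota(t,\cdot)$ is nondecreasing, and $\iota(t,\Lambda)=t/\Lambda$. Hence $\Lambda\le\Pi\le2\Lambda$.

(b) If $\int^\infty dt/P_R<\infty$, Lemma 7 gives $Z_\delta\ge P_R/2$ for some $\delta$ and all large $t$. Conversely, given $\delta$, put $R=C_0/\delta$. Since $\omega_s(a,s/R)\le\delta s$ for all $a\ge0$, we have $\kappa_R(t,s)=0$ for $s<Z_\delta(t)$. Thus $P_R\ge Z_\delta$. ∎

**Proof of Corollary 3.** The hypotheses imply (H), and $H(t,\cdot)$ is monotone. Only large $t$ matter.

In case (i), suppose first that $q>1$, or that $q=1$ and $\vartheta=0$. Then $f>0$, so $H(t,s)\ge c(1+s^q)$ for large $t$. If $\vartheta=0$, this gives $Z_c=\infty$. If $\vartheta>0$, it gives $\iota\le Cs^{-\eta}$ with $\eta=\min\{\frac12,\frac{q-1}\vartheta\}$, and so $\Pi(t)\ge c't^{1/(1-\eta)}$. In both cases (KO) fails.

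In all remaining cases, $H_+(t,s)/s$ is nonincreasing in $s$ for large $t$. By Theorem 2, the criterion is divergence of $\int^\infty dt/s(t)$, where $s(t)$ is the root of
$$\delta s^{1+\vartheta}=t^\vartheta\big(f(t)+g(t)s^q\big).$$
Here $\delta=1$ if $\vartheta>0$, and $\delta>0$ is arbitrary if $\vartheta=0$.

Write this equation with nonnegative terms on both sides. The larger of the two terms on one side is then comparable to the single term on the other. Thus, with constants independent of $t$,
$$s(t)\asymp\begin{cases}\max\{(t^\vartheta f)^{\frac1{1+\vartheta}},\,(t^\vartheta g)^{\frac1{1+\vartheta-q}}\}&\text{in case (i)},\\[2pt] \min\{(t^\vartheta f)^{\frac1{1+\vartheta}},\,(f/|g|)^{1/q}\}&\text{in case (ii)}.\end{cases}$$
This gives the stated conditions. ∎

**Proof of Corollary 4.** A positive solution of (4) is nonconstant, so (3) is necessary by Theorems 1 and 2.

For sufficiency we use the following facts from [FQS, §2]. The problem
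$$\varphi''+\frac{n-1}r\varphi'=H(\varphi,\varphi'),\qquad\varphi(0)=1,\quad\varphi'(0)=0$$
has a local solution, and every solution has $\varphi'>0$ and $\varphi''\ge0$ for $r>0$. Thus $0\le\varphi''<H(\varphi,\varphi')$.

Fix $r$ and put $T=\varphi(r)$. Then $H(T,\cdot)>0$ on $(0,\varphi'(r)]$, and
$$\int_0^{\varphi'(r)}\frac{s\,ds}{H(T,s)}\le\int_0^r\frac{\varphi'\varphi''}{H(\varphi,\varphi')}\,d\rho\le T.$$
So $\varphi'\le\Pi(\varphi)$. By (3), $\varphi$ and $\varphi'$ are bounded on bounded intervals, and the solution is global.

(a) For $t\ge t_*$ put
$$f(t)=t(\log t)^{4+4\sin\log\log t},\qquad\gamma(t)=t(\log t)^{2-2\sin\log\log t}.$$
Their logarithmic derivatives are $(1+o(1))/t$, so both are strictly increasing if $t_*$ is large. Extend them linearly to $[0,t_*]$, with value $0$ at $0$. Then $\gamma(s)\ge s$ for all $s$.

With $y=\log\log t$,
$$\int^\infty\frac{dt}{\sqrt{tf(t)}}=\int^\infty e^{-y(1+2\sin y)}dy=\infty,\qquad\int^\infty\frac{dt}{\gamma(t)}=\int^\infty e^{-y(1-2\sin y)}dy=\infty .$$
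Since $\int_0^tf\le tf(t)$, both divergence conditions hold.

Now let $t$ be large, and put
$$P=t(\log t)^{3/2},\qquad J=\int_0^P\frac{s\,ds}{f(t)+\gamma(s)}.$$
If $\sin y\ge0$, then $f(t)\ge t(\log t)^4$, so $J\le P^2/f(t)\le t$.

If $\sin y<0$, note that $\log\log s=y+o(1)$ uniformly for $s\in[t/2,P]$. Hence $\gamma(s)\ge s(\log t)^{7/4}$ there, and $J\le t/2+t(\log t)^{-1/4}\le t$.

Thus $\Pi(t)\ge t(\log t)^{3/2}$ for all large $t$, and (3) fails.

(b) Here $H_+(t,s)/s$ is nonincreasing in $s$, and $\Lambda^2/t+\gamma(\Lambda)=f(t)$. Therefore
$$\min\{\sqrt{tf/2},\,\gamma^{-1}(f/2)\}\le\Lambda\le\min\{\sqrt{tf},\,\gamma^{-1}(f)\}.$$
So $\Lambda(t)\asymp t(\log t)^{\min\{\alpha/2,\,\alpha-\beta\}}$. The integral $\int^\infty dt/\Lambda$ diverges exactly when this exponent is at most $1$. ∎

## 6. Proof of Theorem 5

Write $(g_0,q_0)=(f,0)$ and $(g_1,q_1)=(g,q)$, and put
$$\nu_i=\frac{1+\vartheta-q_i}\vartheta>0,\qquad G_i(t)=\int_0^tg_i^{1/\vartheta}.$$
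Then $\Phi=G_0^{1/\nu_0}+G_1^{1/\nu_1}$, and
$$\Big(\frac{H(t,p)}p\Big)^{1/\vartheta}\asymp\sum_{i=0}^1g_i(t)^{1/\vartheta}p^{1-\nu_i}. \tag{15}$$

### Necessity

Let $u$ be a nonconstant entire subsolution. Choose the origin so that $u(0)<\sup u$. Then $M(r)=\max_{|x|\le r}u$ is nondecreasing and nonconstant on $(0,\infty)$.

**Step 1: a three-spheres inequality.** Let $0<r_1<r_2$ and $\varepsilon>0$. Choose $\psi(r)=\alpha-\beta r^{1-m}$ with $\psi(r_1)=M(r_1)$ and $\psi(r_2)=M(r_2)+\varepsilon$. Then $\psi'>0$ and $\psi''=-m\psi'/r$.

By (F4) and $H\ge0$, the function $u-\psi(|\cdot|)$ has no interior maximum in the annulus $r_1\le|x|\le r_2$. Since $\psi$ is increasing, it follows that $M\le\psi$ on $[r_1,r_2]$. Letting $\varepsilon\to0$ shows that $M$ is a convex function of $-r^{1-m}$.

So $M$ is locally Lipschitz. If $p$ denotes its right derivative, then $w=r^mp$ is nondecreasing and right-continuous. Fix $r_0\ge1$ with $w(r_0)>0$. Monotonicity of $w$ gives
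$$p(s)\le2^mp(r)\quad(r/2\le s\le r),\qquad p(s)\le2^m\frac{M(2s)}s. \tag{16}$$
The second bound follows from the first by integrating $p$ over $[s,2s]$.

**Step 2: a differential inequality.** For almost every $r>r_0$, $p$ is differentiable at $r$, so $M$ has a second-order expansion there. Since $M$ is strictly increasing on $[r_0,\infty)$, we have $M(r)=u(x)$ for some $x$ with $|x|=r$. For $\varepsilon>0$, the function
$$y\mapsto M(r)+p(r)(|y|-r)+\tfrac12(p'(r)+\varepsilon)(|y|-r)^2$$
touches $u$ from above at $x$.

With $a=p'+\varepsilon$ and $b=p/r$, we get $\omega_p(a,b)\ge H(M,p)\ge0$. By (F4), $a+mb\ge b$. Therefore
$$H(M,p)\le\omega_p(a+mb,b)\le C_0(a+mb)^\vartheta b^{1-\vartheta}.$$
Let $\varepsilon\to0$, and use $b\le p$ and $p'+mp/r=p\,w'/w$. We obtain
$$\frac{w'}w\ge c\Big(\frac{H(M,p)}p\Big)^{1/\vartheta}\qquad\text{a.e. on }(r_0,\infty). \tag{17}$$

**Step 3: the unboundedness assertion.** Suppose $M(r)\to\ell\in(0,\infty)$. Then $p\to0$ by (16). If $f(\ell)>0$, or if $q\le1$ and $g(\ell)>0$, then $H(M,p)\ge cp$ for large $r$.

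By (17) and the monotonicity of $\log w$, the function $w$ then grows at least exponentially. This contradicts $p=r^{-m}w\to0$, and proves the last sentence of the theorem.

**Step 4: the integral condition.** Fix $i\in\{0,1\}$ and write $\nu=\nu_i$. Multiplying (17) by $p^\nu$ and using (15) gives
$$c\,g_i(M)^{1/\vartheta}M'\le r^{-m\nu}(w^\nu)'\qquad\text{a.e.}$$
The singular part of the measure $d(w^\nu)$ is nonnegative. Integrating by parts, we get
$$c\,[G_i(M(r))-G_i(M(r_0))]\le\int_{(r_0,r]}s^{-m\nu}\,d(w^\nu)\le p(r)^\nu+m\nu\int_{r_0}^r\frac{p(s)^\nu}s\,ds .$$

Split the last integral at $r/2$. By (16), the part over $s\ge r/2$ is at most $Cp(r)^\nu$. The part over $s\le r/2$ is at most $CM(r)^\nu\int_1^\infty s^{-1-\nu}ds$. Since $M\ge M(r_0)>0$, combining the estimates for $i=0,1$ gives
$$\Phi(M(r))\le C\big(p(r)+M(r)\big)\qquad(r\ge r_0).$$

Suppose that $u$ is unbounded and (5) fails. Then $M=o(\Phi(M))$ by (12). So $M'\ge c\,\Phi(M)$ for almost every large $r$. Integration gives $\int^\infty dt/\Phi=\infty$, a contradiction.

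### Sufficiency

Assume (5). Then also
$$\int^\infty\frac{dt}{t+\Phi(t)}=\infty. \tag{18}$$
Otherwise (12) would give $t=o(\Phi(t))$, and (5) would fail.

Apply Lemma 6 with $p_0=1$, and put $z_0=(r_0,\varphi(r_0),1)$ and $a_0=\varphi''(r_0)$. By the order condition, the function
$$A_0(r,t,p)=\frac pr\Big[1+\Big(\frac{C_0\,rH(t,p)}p\Big)^{1/\vartheta}\Big]$$
satisfies $\omega_p(A_0,p/r)\ge H(t,p)$.

Let $0\le\chi\le1$ be a continuous cutoff with $\chi(z_0)=1$, supported in the set where $\omega_p(a_0,p/r)>H(t,p)$. Then $A=\chi a_0+(1-\chi)A_0$ is positive and continuous, and it too satisfies $\omega_p(A,p/r)\ge H$.

Continue $\varphi$ as a maximal solution of $\varphi''=A(r,\varphi,\varphi')$ on $[r_0,R)$. The extended function is convex, is $C^2$ on $(0,R)$, and gives a subsolution. It remains to show that $R=\infty$.

Suppose $R<\infty$. By (15), the increasing function $p=\varphi'\ge1$ satisfies
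$$p'\le C\varphi'\Big(1+\sum_ig_i(\varphi)^{1/\vartheta}p^{1-\nu_i}\Big)\qquad\text{on }[r_0,R).$$
If $P=p(r)\ge2$, integrate over the interval on which $P/2\le p\le P$. This gives
$$P\le C\Big(\varphi(r)+\sum_iG_i(\varphi(r))\,P^{1-\nu_i}\Big).$$
One of the three terms on the right is at least $P/3$. Hence $\varphi'\le C(\varphi+\Phi(\varphi))$. This bound also holds where $p<2$, since $\varphi\ge1$.

By (18), $\varphi$ is bounded on $[r_0,R)$, and therefore so is $\varphi'$. This contradicts maximality. ∎
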